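# Fermion Sampling: average-case hardness at negligible error from a Haar-preserving reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermion Sampling is the task of sampling from a Haar-random fermionic linear optical (FLO) circuit applied to $N$ magic states. Its hardness rests on an unproven average-case conjecture. The known reductions supporting this conjecture tolerate only errors that are superexponentially small compared with a typical output probability.

We give a reduction, for both passive and active FLO, in which every query is exactly Haar distributed. Let $\mathcal H$ be the relevant Hilbert space and fix any $\delta>0$. We prove that it is $\#\mathrm P$-hard to estimate output probabilities to additive error $e^{-N^\delta}/|\mathcal H|$ on any constant fraction of circuits. Under the randomized exponential time hypothesis, every negligible error $N^{-\omega(1)}/|\mathcal H|$ is out of reach in polynomial time.

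We then prove hardness of sampling with no average-case conjecture. No efficient classical algorithm achieves mean $l_1$ error $e^{-N^\delta}$ unless the polynomial hierarchy collapses. Under an exponential-time version of this worst-case assumption, none achieves negligible error. The results at negligible error need only $\omega(\log N)$ magic states, which is optimal.

## I. Introduction

Sampling problems are among the main candidates for demonstrating quantum computational advantage [1–3]. The standard argument for their hardness has two parts. First, Stockmeyer's algorithm [4] turns a classical sampler into an estimator of typical output probabilities that runs inside the polynomial hierarchy. Second, such estimation is conjectured to be $\#\mathrm P$-hard. Worst-to-average-case reductions prove the second part only at far higher precision than the first part delivers.

Oszmaniec, Dangniam, Morales and Zimborás [5] introduced Fermion Sampling, in which $N$ four-mode magic states pass through a Haar-random FLO circuit. They proved anticoncentration, and average-case hardness of computing probabilities to additive error $e^{-\Theta(N^6)}$. A typical probability has size $1/|\mathcal H|=2^{-\Theta(N)}$. To obtain hardness of sampling, they conjectured that hardness persists at constant relative error on a constant fraction of circuits.

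In this work we prove this conjecture when either the error or the failure probability is lowered to $e^{-N^\delta}$, with the other left constant. Under the randomized exponential time hypothesis (rETH), we show that the task remains intractable when either one is merely negligible. We also obtain hardness of sampling at these error levels from worst-case assumptions alone.

The reduction of Ref. [5] deforms a random circuit slightly towards a hard one and then extrapolates. We instead multiply the random circuit by a closed curve of fixed FLO gates, which leaves the Haar measure exactly invariant. Along this curve the output probability is a trigonometric polynomial. The ratio of its two outermost Fourier coefficients counts the solutions of a Boolean formula.

### Significance of results and relation to prior work

*Hardness guarantees for Fermion Sampling.* Ref. [5] notes that the methods of Refs. [6,7] improve its tolerance to $e^{-\Theta(N^2\log N)}$. Quek [8] gave a robust decoder that needs no NP oracle in reductions of this type. Mathur and Kerenidis [9] reached $2^{-O(N\log^2N)}$ for a different, logarithmic-depth ensemble. The sampling hardness of Cao, Tang and Eisert [10] still assumes an average-case conjecture.

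| Work | Ensemble | Additive error | Fraction of circuits | Hardness |
|---|---|---|---|---|
| Ref. [5] | Haar | $e^{-\Theta(N^6)}$ | $1-o(N^{-2})$ | $\#\mathrm P$ |
| Ref. [9] | log-depth, passive | $2^{-O(N\log^2N)}$ | above $3/4$ | $\#\mathrm P$ |
| This work | Haar | $e^{-N^\delta}/\lvert\mathcal H\rvert$ | any constant | $\#\mathrm P$ |
| This work | Haar | $N^{-\omega(1)}/\lvert\mathcal H\rvert$ | any constant | rETH |

*Comparison with Boson Sampling.* The closest work is that of Bouland, Datta, Fefferman and Hernández [11]. They reach error $e^{-O(n^\delta)}$, relative to a typical probability, for $n$-photon Boson Sampling and for random circuits. For real Boson Sampling they also rule out multiplicative-error samplers with failure probability $e^{-O(n)}$, under an anticoncentration conjecture.

We borrow their idea of placing a small hard instance in an extremal coefficient. Go, Jeong and Oh [12] combine that idea with extraction of a top Fourier frequency for threshold and parity Boson Sampling. Both works perturb the random matrix additively. Our curve needs no perturbation, so an instance of size $k$ costs a factor $2^{O(k)}$ in precision rather than $N^{O(k)}$. This is what makes negligible error accessible.

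*Relation to fine-grained quantum advantage.* Exponential-time assumptions were used for multiplicative-error sampling in Ref. [13]. They were used for additive error in Ref. [14], where the assumptions are average-case. Ours are worst-case.

*Origin of other ingredients.* Our hard instance belongs to the family of determinant sums studied by Ivanov [15]. Searching for a zero of an amplitude with a coarse estimator goes back to the worst-case argument of Aaronson and Arkhipov [1]. Our decoder is a numerically stable form of Sudan's algorithm [16]; see Refs. [6,8,17] for other robust decoders.

*Organization of the paper.* Section II fixes notation, Section III states the results, and Section IV discusses their limits. Section V proves an anticoncentration bound and Section VI constructs the curve. Section VII treats probabilities and Section VIII treats sampling. The appendices contain the decoder and the discussion of finite precision.

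## II. Notation and basic concepts

There are $d=4N$ modes, identified with qubits by the Jordan–Wigner transformation. We treat two cases together:

- Passive FLO: $G=\mathrm U(d)$ and $\mathcal H=\bigwedge^{2N}(\mathbb C^d)$.
- Active FLO: $G=\mathrm{SO}(2d)$ and $\mathcal H$ is the even-parity Fock space, of dimension $2^{d-1}$.

The circuit associated with $g\in G$ is $\Pi(g)$, and $\Pi$ is a representation up to a global phase. Passive circuits form a subgroup of the active ones. For Fock states labelled by their sets of occupied modes, a passive circuit has matrix elements $\langle\mathcal X|\Pi(U)|\mathcal Y\rangle=\det U_{\mathcal X,\mathcal Y}$ [5].

The input state is
$$|\Psi\rangle=|\Psi_4\rangle^{\otimes t}\otimes|\Phi\rangle\in\mathcal H,\qquad |\Psi_4\rangle=\tfrac1{\sqrt2}\big(|1100\rangle+|0011\rangle\big),$$
where $\Phi$ is an arbitrary state of the remaining modes. The scheme of Ref. [5] has $t=N$. We write
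$$p_{\mathbf x}(g)=|\langle\mathbf x|\Pi(g)|\Psi\rangle|^2,\qquad p=p_{\mathbf x_0},\qquad \mathbf x_0=0^{2N}1^{2N}.$$

For each allowed outcome $\mathbf x$ there is a signed permutation matrix $w_{\mathbf x}\in G$ whose circuit maps $|\mathbf x_0\rangle$ to $|\mathbf x\rangle$ up to a phase. It permutes modes in the passive case, and it is given by an even Majorana monomial in the active case. This gives the hiding property
$$p_{\mathbf x}(w_{\mathbf x}g)=p(g).\tag{1}$$
In particular, the choice of $\mathbf x_0$ is immaterial and $\mathbb E\,p(g)=1/|\mathcal H|$ for Haar-random $g$.

**Definition 1.** Consider a randomized classical algorithm that receives a Haar-random $g\in G$.

- It is an *$(\epsilon,\eta)$-estimator* if it outputs $p(g)$ to additive error $\epsilon/|\mathcal H|$ with probability at least $\eta$.
- It is an *$\epsilon$-coarse estimator* if its output lies in $[p(g)/2,\,2p(g)]$ with probability at least $1-\epsilon$.
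- It is an *$\epsilon$-sampler* if its output distribution $q(g)$ satisfies $\mathbb E_g\sum_{\mathbf x}|q_{\mathbf x}(g)-p_{\mathbf x}(g)|\le\epsilon$.

By Markov's inequality, achieving relative error $\epsilon$ with probability $\eta$ gives a $(2\epsilon/\eta,\eta/2)$-estimator. Our results therefore cover relative error too.

We denote the running time of such an algorithm by $T$; for an oracle, $T$ is the length of a query and its answer. Matrices are supplied in binary, as specified in Appendix B. Asymptotic guarantees refer to all sufficiently large $N$.

We consider 3-CNF formulas $F$ in which every variable occurs, and write $s(F)$ for the number of satisfying assignments. We say that $F$ *fits* $k$ if it has at most $(k-1)/24$ clauses. We call $k$ *admissible* if $\log_2N\le k\le t$ and $k$ exceeds a sufficiently large constant.

## III. Main results

Besides non-collapse of the polynomial hierarchy, we use two worst-case assumptions.

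**Assumption A (rETH).** For some $\gamma>0$, no bounded-error randomized algorithm decides 3SAT on $n$ variables in time $O(2^{\gamma n})$.

**Assumption B.** For some $\gamma>0$, no bounded-error randomized algorithm with an NP oracle computes $s(F)$ for formulas with $m$ clauses in time $O(2^{\gamma m})$.

Assumption B is the exponential-time counterpart of $\mathrm P^{\#\mathrm P}\not\subseteq\mathrm{BPP}^{\mathrm{NP}}$.

The following results hold for passive and active FLO and for all constants $\delta,\eta\in(0,1)$. Parts (i) require $t\ge N^\delta$, and parts (ii) require $t=\omega(\log N)$.

**Result 1 (Any constant fraction of circuits).**

(i) Implementing an $(e^{-N^\delta},\eta)$-estimator is $\#\mathrm P$-hard under randomized polynomial-time Turing reductions.

(ii) Under Assumption A there is $c=c(\eta)>0$ such that, for every $a\ge1$, no $(N^{-a/c},\eta)$-estimator runs in time $N^a$.

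**Result 2 (Constant relative error).**

(i) Implementing an $e^{-N^\delta}$-coarse estimator is $\#\mathrm P$-hard under the same reductions.

(ii) Under Assumption A there is $c>0$ such that, for every $a\ge1$, no $N^{-a/c}$-coarse estimator runs in time $N^a$.

**Result 3 (Hardness of sampling).**

(i) If a polynomial-time $e^{-N^\delta}$-sampler exists, then the polynomial hierarchy collapses to its third level.

(ii) Under Assumption B there is $c>0$ such that, for every $a\ge1$, no $N^{-a/c}$-sampler runs in time $N^a$.

Parts (ii) say that inverse-polynomial error $\epsilon$ costs time $(1/\epsilon)^{\Omega(1)}$. In particular, no polynomial-time algorithm achieves negligible error.

**Remark 1.** Ref. [5] asks whether hardness survives with fewer magic states. If $t=O(\log N)$ and $\Phi$ is a Fock state, the input is a superposition of polynomially many Gaussian states, and simulation is efficient [18]. The condition $t=\omega(\log N)$ is therefore optimal. Anticoncentration with constant parameters requires extensive magic in the passive case [10], but we need only the weaker bound of Section V.

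## IV. Discussion and open problems

We do not prove the conjecture of Ref. [5] with both parameters constant. Nor do we exclude a sampler that runs in time $\mathrm{poly}(N,1/\epsilon)$, because our exponent $c$ is small.

*Constant error.* Closing this gap appears to need a further idea. Our reduction recovers worst-case amplitudes to additive error polynomial in $\epsilon$. Such amplitudes can be estimated classically in time polynomial in $N$ and the inverse error [19,20]. There is also a relativization barrier for sampling in time $\mathrm{poly}(N,1/\epsilon)$ [21].

*Samplers that fail on many circuits.* Result 3 concerns the mean error over circuits. It would be interesting to allow a sampler to fail completely on a constant fraction of them.

*Shallow circuits.* Our proofs use Haar invariance, and so do not apply as they stand to the ensemble of Ref. [9].

## V. Anticoncentration for arbitrary input states

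We need output probabilities to be not too small with probability close to one, including for inputs other than $\Psi$. The proof compares an arbitrary state with a Gaussian state, in the spirit of Wehrl-type inequalities [22].

**Lemma 1.** For every unit vector $\psi\in\mathcal H$, every $\alpha>0$ and Haar-random $g\in G$,
$$\Pr\Big[\,|\langle\mathbf x_0|\Pi(g)|\psi\rangle|^2\le\alpha/|\mathcal H|\,\Big]\le2N\alpha .$$

*Proof.* We remove one mode at a time. Consider states of the first $r$ modes with the same particle number (passive case) or parity (active case) as the first $r$ bits of $\mathbf x_0$. Let $K_r$ be the smallest constant such that, for all these states and all $y>0$, the probability of that $r$-bit outcome is at most $y$ with Haar probability at most $K_ry$.

Write a Haar-random element on $r$ modes as $g'h$. Here $h$ is Haar-random on $r$ modes, and $g'$ is independent and Haar-random on the first $r-1$ modes. The outcome probability factorizes as $wp'$, where $w$ is the probability that mode $r$ of $\Pi(h)\psi$ has the required occupation. Conditioned on $h$, the factor $p'$ is an instance of the same problem on $r-1$ modes. Hence
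$$K_r\le K_{r-1}\,\sup_\psi\mathbb E[1/w].$$

*Passive case.* Let $r=2N+j$, with $j$ particles. For $j=1$ the outcome probability has law $\mathrm{Beta}(1,2N)$, whose density is at most $2N$.

For $j\ge2$ we have $w=\langle u|\rho|u\rangle$, where $u$ is a uniform unit vector in $\mathbb C^r$ and $\rho$ is the one-particle density matrix. Since $0\le\rho\le\mathbb I$ and $\operatorname{tr}\rho=j$, the matrix $\rho$ is a convex combination of projectors of rank $j$. For such a projector, $w\sim\mathrm{Beta}(j,2N)$ and $\mathbb E[1/w]=(2N+j-1)/(j-1)$. By convexity of $1/w$, this value bounds the general case. Therefore
$$K_d\le2N\prod_{j=2}^{2N}\frac{2N+j-1}{j-1}=2N\binom{4N-1}{2N-1}=N|\mathcal H| .$$

*Active case.* On two modes, $\mathrm{SO}(4)$ acts as $\mathrm{SU}(2)$ on each parity sector. The outcome probability is then uniform on $[0,1]$, so $K_2=1$.

For $r\ge3$ we have $w=(1\pm u^T\Gamma v)/2$, where $(u,v)$ is a uniform orthonormal pair in $\mathbb R^{2r}$ and $\Gamma$ is the Majorana covariance matrix. This matrix is real and antisymmetric with $\|\Gamma\|\le1$. By its normal form, it is a convex combination of orthogonal antisymmetric matrices.

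For such a matrix, $u^T\Gamma v$ is distributed as one coordinate of a uniform point on $S^{2r-2}$. Thus $w\sim\mathrm{Beta}(r-1,r-1)$ and $\mathbb E[1/w]=(2r-3)/(r-2)$. Using convexity again, together with $(1+\frac1{2l})^2\le\frac{2l+1}{2l-1}$, we get
$$K_d\le2^{d-2}\prod_{l=1}^{d-2}\Big(1+\frac1{2l}\Big)\le2^{d-2}\sqrt{2d-3}\le2N|\mathcal H|.\qquad\square$$

## VI. A Haar-preserving path

Split the first $4k$ modes into $A=\{1,\dots,2k\}$ and $B=\{2k+1,\dots,4k\}$. Let $|A\rangle$ and $|B\rangle$ be the Fock states that fill these sets, and put $D=4k+1$.

**Lemma 2.** Let $F$ fit $k$, and put $s=s(F)$. Then $s\le2^k$. Moreover, one can efficiently construct matrices $h(z)\in\mathrm U(4k)$, for $|z|=1$, such that
$$\Pi(h(z))|\Psi_4\rangle^{\otimes k}=\lambda(1+sz)|A\rangle+\sum_{j=2}^{D-2}z^j|\varphi_j\rangle+\lambda z^{D-1}(s+z)|B\rangle .\tag{2}$$
The vectors $\varphi_j$ and the number $\lambda\ge2^{-7k}$ do not depend on $z$.

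*Proof.* *Step 1: two directed graphs.* For each clause $C$ and each variable $v$ of $C$, form a layer of vertices $(C,v,\sigma)$. Here $\sigma$ runs over the satisfying assignments of the variables of $C$, so a layer has at most 8 vertices. Add a root vertex, labelled 1, and add isolated vertices until there are $k$ in total. There are fewer than $k$ variables, so $s\le2^k$.

We define two graphs on these vertices. In each, the layers are put in a linear order. The root points to every vertex of the first layer, and every vertex of the last layer points to the root. Each layer points to the next through all possible edges, subject to one restriction:

- In the first graph, layers of the same clause are consecutive. An edge between two such layers must preserve $\sigma$.
- In the second graph, layers of the same variable $v$ are consecutive. An edge between two such layers must preserve $\sigma(v)$.

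Let $X$ and $Y$ be the adjacency matrices. Every directed cycle visits the root and exactly one vertex of each layer, and it is determined by its vertex set. Hence, for nonempty $S\subseteq[k]$, the principal minor $\det X_S$ equals $(-1)^{|S|-1}$ if $S$ is the vertex set of a cycle, and it vanishes otherwise. The same holds for $Y$.

The sets that are cycles in both graphs correspond bijectively to satisfying assignments of $F$. With the empty minor equal to 1, this gives
$$\sum_{S\not\ni1}\det X_S\det Y_S=1,\qquad\sum_{S\ni1}\det X_S\det Y_S=s.\tag{3}$$

*Step 2: a passive circuit.* Let $Z$ be the $2k\times2k$ matrix with $Z_{2i-1,2j-1}=X_{ij}$, $Z_{2i,2j}=Y_{ij}$ and all other entries zero. Let $Z_S$ be its principal submatrix on the indices $2i-1,2i$ with $i\in S$. Then $\det Z_S=\det X_S\det Y_S$. Each row and column of $Z$ contains at most 8 ones, so $\|Z\|\le8$.

The matrix
$$\begin{pmatrix}(\mathbb I+ZZ^T)^{-1/2}&0\\0&(\mathbb I+Z^TZ)^{-1/2}\end{pmatrix}\begin{pmatrix}\mathbb I&Z\\-Z^T&\mathbb I\end{pmatrix}$$
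is orthogonal. Define $U_0$ by reordering its columns. Columns $2i-1,2i$ of the left half become columns $4i-3,4i-2$. Columns $2i-1,2i$ of the right half become columns $4i-1,4i$.

Let $\mathcal I_S$ consist of the modes $4i-3,4i-2$ for $i\notin S$ and the modes $4i-1,4i$ for $i\in S$. Then $|\Psi_4\rangle^{\otimes k}=2^{-k/2}\sum_S|\mathcal I_S\rangle$. Put
$$\lambda=\big(2^k\det(\mathbb I+ZZ^T)\big)^{-1/2}\ge(2\cdot65^2)^{-k/2}\ge2^{-7k}.$$
Expanding the minors of $U_0$ along the columns that come from the identity blocks gives
$$2^{-k/2}\langle A|\Pi(U_0)|\mathcal I_S\rangle=\lambda\det Z_S,\qquad 2^{-k/2}\langle B|\Pi(U_0)|\mathcal I_S\rangle=\lambda\det Z_{[k]\setminus S}.\tag{4}$$
The second identity uses $\det(\mathbb I+Z^TZ)=\det(\mathbb I+ZZ^T)$ and the fact that the submatrices of $-Z^T$ have even size.

*Step 3: the curve.* Set
$$h(z)=(\mathbb I_A\oplus z^2\,\mathbb I_B)\;U_0\;\mathrm{diag}(1,1,z,1,\dots,1).$$
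Then $\Pi(h(z))=z^{2n_B}\,\Pi(U_0)\,z^{n_3}$, where $n_B$ and $n_3$ count the particles in $B$ and in mode 3.

The set $\mathcal I_S$ contains mode 3 exactly when $1\in S$. There are $2k$ particles, so $n_B=0$ selects $|A\rangle$ and $n_B=2k$ selects $|B\rangle$. The coefficients of $z^0$, $z^1$, $z^{D-1}$ and $z^D$ now follow from Eqs. (3) and (4). $\square$

We extend $h(z)$ by the identity on the other modes and regard it as an element of $G$. If $g$ is Haar-random, then so is $gh(z)$, for every fixed $z$.

**Lemma 3.** Let $F$ fit $k\le t$. For every $g\in G$ there is a polynomial $P(z)=\sum_{j=0}^{2D}P_jz^j$ such that
$$P(z)=|\mathcal H|\,z^D\,p(gh(z))\quad\text{for }|z|=1,\qquad P_1=2s(F)\,P_0 .$$
Let $K$ be the mean of $|P|$ on the unit circle, so that $|P_j|\le K$ for all $j$. For $\xi>0$ and Haar-random $g$, with probability at least $1-3\xi$,
$$K\le1/\xi\qquad\text{and}\qquad|P_0|\ge2^{-14k}\,\xi/(2N).\tag{5}$$

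*Proof.* Write $\Psi=\Psi_4^{\otimes k}\otimes\Psi'$. Put $f_A=\langle\mathbf x_0|\Pi(g)|A,\Psi'\rangle$, and define $f_B$ likewise. By Eq. (2), the amplitude of $gh(z)$ is, up to a global phase, a polynomial $f(z)=\sum_{j=0}^Df_jz^j$. Its outermost coefficients are
$$f_0=\lambda f_A,\qquad f_1=\lambda sf_A,\qquad f_{D-1}=\lambda sf_B,\qquad f_D=\lambda f_B.$$
Hence
$$P(z)=|\mathcal H|\,f(z)\sum_{j=0}^D\overline{f_{D-j}}\,z^j=\lambda^2|\mathcal H|\,f_A\overline{f_B}\,(1+2sz)+O(z^2).$$

Haar invariance gives $\mathbb E K=1$, so $K>1/\xi$ has probability at most $\xi$. By Lemma 1, each of $|\mathcal H||f_A|^2$ and $|\mathcal H||f_B|^2$ falls below $\xi/(2N)$ with probability at most $\xi$. A union bound gives Eq. (5). $\square$

The dependence on the random circuit thus cancels in the ratio $P_1/P_0$.

## VII. Robust average-case hardness of output probabilities

An estimator may be wrong on most of the curve. The next lemma, proved in Appendix A, deals with this. The parameter $\tau$ trades precision against running time.

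**Lemma 4.** Fix $\beta\in(0,1]$ and $\kappa\ge1$, and put $L=\lfloor2/\beta\rfloor+1$. There is a constant $C$ with the following property.

Let $1\le\tau\le\Delta$ be integers, and put $M=L^2\Delta$ and $\omega=e^{2\pi i/M}$. Let $P$ be a polynomial of degree at most $\Delta$ with $\sum_j|P_j|\le1$. Suppose that $y_1,\dots,y_M$ satisfy
$$|y_j-P(\omega^j)|\le\epsilon:=2^{-C\tau\Delta}$$
for at least $\beta M$ indices. Then, in time $\mathrm{poly}(\Delta)\,2^{C\Delta/\tau}$, one can compute a list of at most $2^{C\Delta/\tau}$ pairs. One of these pairs is within $2^{-\kappa\Delta}$ of $(P_0,P_1)$ in each coordinate.

**Theorem 1.** For every $\eta>0$ there is a constant $C$ with the following property. Let $k$ be admissible, let $1\le\tau\le k$ be an integer, and let $F$ fit $k$. Given a $(2^{-C\tau k},\eta)$-estimator, one can compute in time $\mathrm{poly}(N,T)\,2^{Ck/\tau}$ a list of at most $2^{Ck/\tau}$ integers. The list contains $s(F)$ with probability at least $\eta/5$.

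*Proof.* Take $\beta=\eta/2$ and $\Delta=2D$, with $M$ and $\omega$ as in Lemma 4. Draw a Haar-random $g$ and query the estimator at $gh(\omega^j)$ for $j=1,\dots,M$.

Each query is Haar distributed, so the expected fraction of accurate answers is at least $\eta$. With probability at least $\eta/2$, this fraction is therefore at least $\beta$. Taking $\xi=\eta/12$, we find that this event and Eq. (5) hold together with probability at least $\eta/4$.

In that case the polynomial $\xi P/(\Delta+1)$ satisfies the normalization of Lemma 4. The accurate answers, multiplied by $\xi|\mathcal H|\omega^{jD}/(\Delta+1)$, approximate its values to within $2^{-C\tau k}$. Since $N\le2^k$, its constant term has modulus at least $2^{-O(k)}$.

Apply Lemma 4 with a sufficiently large constant $\kappa$. Because $s(F)\le2^k$, one of the listed pairs determines $P_1/(2P_0)=s(F)$ to within $1/3$. For each pair with nonzero first entry, output the integer nearest to the corresponding ratio. Finite precision reduces the success probability by $o(1)$ (Appendix B). $\square$

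*Proof of Result 1(i).* Given $F$, choose $k$ linear in its size and set $\tau=k$ and $N=\lceil(Ck^2)^{1/\delta}\rceil$. Then $k$ is admissible and $e^{-N^\delta}\le2^{-Ck^2}$. The list has constant size, so a random entry equals $s(F)$ with probability bounded below by a constant.

Permanents of nonnegative integer matrices reduce parsimoniously to $\#3\mathrm{SAT}$. We can therefore compute any permanent over a prime field with constant success probability.

Cai, Pavan and Sivakumar [23] showed that a randomized algorithm computing the permanent with inverse-polynomial success probability, over sufficiently large fields of polynomial size, can be used as a black box to compute every permanent with high probability. This gives $\#\mathrm P$-hardness. $\square$

*Proof of Result 1(ii).* We use two known facts.

- If uniquely satisfiable 3SAT has randomized algorithms running in time $2^{\gamma n}$ for every $\gamma>0$, then so does 3SAT [24].
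- For every $\gamma>0$, a 3-CNF formula can be written, in time $2^{\gamma n}\mathrm{poly}(n)$, as a disjunction of $2^{\gamma n}$ 3-CNF formulas with $O(n)$ clauses each [25].

Under Assumption A there is thus $\gamma_0>0$ such that the solution of a uniquely satisfiable formula with $m$ clauses cannot be found in randomized time $O(2^{\gamma_0m})$.

Let $F$ be such a formula, with solution $x^*$. Encode $F(x)\wedge[y<x]$ as a 3-CNF formula $F'$, using a linear-size comparison circuit whose gate variables are determined by $x$ and $y$. Then $F'$ fits some $k=O(m)$, and $s(F')$ is the integer with binary expansion $x^*$.

Apply Theorem 1 to $F'$ with a large constant $\tau$ and $N=\lceil2^{\gamma k/a}\rceil$, where $\gamma$ is a small constant. Since $t=\omega(\log N)$, the number $k$ is admissible for large $m$. The error $N^{-a/c}$ is small enough when $c\le\gamma/(C\tau)$. Check every list entry against $F$, and repeat $O(1/\eta)$ times.

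This finds $x^*$ in time $2^{Ck/\tau+O(\gamma k)}$. That is $O(2^{\gamma_0m})$ for suitable $\tau$ and $\gamma$, which can be chosen independently of $a$. $\square$

## VIII. Hardness of sampling

In polynomial time, Stockmeyer's algorithm gives only inverse-polynomial relative precision, which is not enough for Section VII. We raise the precision by locating zeros of the amplitude. Near a simple zero, a factor-two estimate of the probability reveals the distance to the zero up to a constant factor.

**Lemma 5.** Let $g,g'$ be independent and Haar-random, and let $\theta\le1/4$ be a power of two. Given an $\epsilon$-coarse estimator, one can compute $p(g')/p(g)$ up to a factor $e^{O(N^2\theta)}$, with failure probability $O\big(N^2(\theta^2+\epsilon\theta^{-6})\big)$. The running time is polynomial in $N$, $T$ and $\log(1/\theta)$.

*Proof.* *Step 1: one gate.* We first estimate $p(ug)/p(g)$ for a fixed gate $u\in G$ acting on two adjacent modes.

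Let $\mathbf x'$ be $\mathbf x_0$ with these two bits flipped. If $\mathbf x'$ is not an allowed outcome, we are in the passive case with two equal bits, and the ratio is 1. Otherwise the gates on these modes preserve the span of $|\mathbf x_0\rangle$ and $|\mathbf x'\rangle$. Up to phases, they act on it as all of $\mathrm{SU}(2)$.

Put $\alpha=\langle\mathbf x_0|\Pi(g)|\Psi\rangle$ and $\beta=\langle\mathbf x'|\Pi(g)|\Psi\rangle$. Both are nonzero almost surely, by Lemma 1 and Eq. (1). Let $\zeta_*=-\alpha/\beta$, and write $\langle\mathbf x_0|\Pi(u)=\mu\langle\mathbf x_0|+\nu\langle\mathbf x'|$. Then
$$\frac{p(ug)}{p(g)}=\frac{|\mu\zeta_*-\nu|^2}{|\zeta_*|^2}.\tag{6}$$

By Haar invariance, the direction of $(\alpha,\beta)$ is uniform on the Bloch sphere. So for every fixed unit vector $(\mu,\nu)$, the quantity $|\mu\zeta_*-\nu|^2/(1+|\zeta_*|^2)$ is uniform on $[0,1]$. Except with probability $3\theta^2$, we therefore have
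$$\theta\le|\zeta_*|\le1/\theta,\qquad|\mu\zeta_*-\nu|\ge\theta.\tag{7}$$

*Step 2: locating the zero.* For $\zeta\in\mathbb C$, let $r(\zeta)$ be a two-mode gate with $\langle\mathbf x_0|\Pi(r(\zeta))\propto\langle\mathbf x_0|+\zeta\langle\mathbf x'|$. Then
$$(1+|\zeta|^2)\,p(r(\zeta)g)=|\beta|^2\,|\zeta-\zeta_*|^2.\tag{8}$$

Let $\Lambda$ be the set of points of $\frac{\theta^2}{4}\mathbb Z[i]$ with modulus at most $4/\theta$. It has $O(\theta^{-6})$ elements. For each $\zeta\in\Lambda$, the matrix $r(\zeta)g$ is Haar distributed. For the analysis, fix the estimator's random bits for each such $\zeta$ in advance. Except with probability $O(\epsilon\theta^{-6})$, it is then accurate on all of $\Lambda$, so we may query it adaptively. Assume that this event and Eq. (7) hold.

Put $\rho_j=2^{-j}/\theta$ and $\zeta_0=0$. Suppose that $|\zeta_j-\zeta_*|\le\rho_j$ and $\rho_j>\theta^2$. Query the $O(1)$ points of $\frac{\rho_j}{4}\mathbb Z[i]$ within distance $2\rho_j$ of $\zeta_j$; all of them lie in $\Lambda$. Let $\zeta_{j+1}$ be the point that minimizes the estimate of the left side of Eq. (8).

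One queried point is within $\rho_j/\sqrt{32}$ of $\zeta_*$, and every estimate is correct to a factor of 2. Hence $|\zeta_{j+1}-\zeta_*|^2\le4\rho_j^2/32\le\rho_{j+1}^2$.

After $3\log_2(1/\theta)$ rounds we know $\zeta_*$ to within $\theta^2$. By Eqs. (6) and (7), this gives $p(ug)/p(g)$ up to a factor $\big(\frac{1+\theta}{1-\theta}\big)^2\le e^{5\theta}$.

*Step 3: a chain of gates.* By Givens elimination, write $g'g^{-1}=u_J\cdots u_1$, where $J\le2d^2$ and each $u_i$ acts on two adjacent modes. The matrix $g'g^{-1}$ is independent of $g$. Conditioned on all the $u_i$, each matrix $u_{i-1}\cdots u_1g$ is therefore Haar distributed.

Apply Steps 1 and 2 to each link, multiply the $J$ ratios, and take a union bound. $\square$

**Theorem 2.** Let $k$ be admissible and let $F$ fit $k$. Given a $2^{-120k}$-coarse estimator, one can compute $s(F)$ with probability at least $2/3$ in time $\mathrm{poly}(N,T)$.

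*Proof.* Put $M=2D+1$ and $\omega=e^{2\pi i/M}$. Draw independent Haar-random $g$ and $g_*$. Each $gh(\omega^j)$ is Haar distributed and independent of $g_*$.

Use Lemma 5 with $\theta=2^{-19k}$ to estimate the $M$ ratios $p(gh(\omega^j))/p(g_*)$. Since $N\le2^k$, the total failure probability is $O(kN^22^{-6k})=o(1)$.

Up to a common positive factor, we now know every $P(\omega^j)$ to relative error $O(N^2\theta)$. Since $\deg P<M$,
$$P_l=\frac1M\sum_{j=1}^MP(\omega^j)\,\omega^{-jl}.$$
On the unit circle, $|P|=|\mathcal H|\,p(gh(z))$ is a trigonometric polynomial of degree at most $D$. Its mean over the $M$ points therefore equals $K$. We thus obtain $P_0$ and $P_1$, up to the common factor, with additive error $O(N^2\theta K)$.

With probability at least $0.9$, Eq. (5) holds with $\xi=1/30$. The error in $P_1/(2P_0)=s(F)$ is then
$$O\big(N^2\theta\cdot2^k\cdot2^{14k}N\big)=O(2^{-k}).$$
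Rounding gives $s(F)$. $\square$

*Proof of Result 2.* Given $F$, choose $k$ linear in its size. For (i), take $N=\lceil(120k)^{1/\delta}\rceil$.

For (ii), take $N=\lceil2^{\gamma k/a}\rceil$ and $c=\gamma/120$. Theorem 2 then decides satisfiability in time $2^{O(\gamma k)}$. For small $\gamma$, this contradicts Assumption A by sparsification [25]. $\square$

It remains to pass from samplers to coarse estimators. We follow the standard argument [1,2,5], with Lemma 1 in place of the Paley–Zygmund inequality.

**Theorem 3.** Let $k$ be admissible and let $F$ fit $k$. Given a $2^{-250k}$-sampler, a randomized algorithm with an NP oracle computes $s(F)$ with probability at least $2/3$ in time $\mathrm{poly}(N,T)$.

*Proof.* Put $\epsilon=2^{-250k}$. On input $g$, choose a uniformly random allowed outcome $\mathbf x$, and let $q=q_{\mathbf x}(w_{\mathbf x}g)$. The matrix $w_{\mathbf x}g$ is Haar distributed and independent of $\mathbf x$. Eq. (1) therefore gives $\mathbb E|q-p(g)|\le\epsilon/|\mathcal H|$.

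By Lemma 1 and Markov's inequality, for every $\alpha>0$,
$$\Pr\big[\,|q-p(g)|>p(g)/4\,\big]\le2N\alpha+4\epsilon/\alpha .$$
For $\alpha=\sqrt{2\epsilon/N}$ the right side is at most $6\sqrt{N\epsilon}$.

Stockmeyer's algorithm [4] approximates $q$ to a factor $5/4$, with failure probability $2^{-200N}$, in time $\mathrm{poly}(N,T)$ with an NP oracle. Its output is within a factor 2 of $p(g)$, except with probability
$$6\sqrt{N\epsilon}+2^{-200N}\le2^{-120k}.$$
Theorem 2 now applies. $\square$

*Proof of Result 3.* Again choose $k$ linear in the size of $F$. For (i), take $N=\lceil(250k)^{1/\delta}\rceil$. Theorem 3 gives $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$. Since $\mathrm{PH}\subseteq\mathrm P^{\#\mathrm P}$ [26] and $\mathrm{BPP}^{\mathrm{NP}}\subseteq\Sigma_3^{\mathrm P}$ [27], the hierarchy collapses.

For (ii), take $N=\lceil2^{\gamma k/a}\rceil$ and $c=\gamma/250$. Theorem 3 computes $s(F)$ in time $2^{O(\gamma k)}$ with an NP oracle. For small $\gamma$ this contradicts Assumption B. $\square$

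## Appendix A: Proof of Lemma 4

Implied constants in this appendix depend only on $\beta$ and $\kappa$.

*An interpolation bound.* Let $R$ have degree at most $n$, where $n\ge1$. Suppose that $|R|\le\upsilon$ at $n+1$ distinct $M$-th roots of unity. Then
$$\max_{|z|\le1}|R(z)|\le(n+1)(eM/n)^n\,\upsilon.\tag{A1}$$

To see this, note that two roots of unity at cyclic distance $l$ are at least $4l/M$ apart. Seen from one node, each cyclic distance occurs at most twice. The product of the $n$ distances is therefore at least $\lfloor n/2\rfloor!\,\lceil n/2\rceil!\ge(n/2e)^n$. Each Lagrange basis polynomial is thus bounded on the unit disc by $(M/2)^n(2e/n)^n$, which gives Eq. (A1).

*Step 1: an approximate algebraic relation.* Project each $y_j$ onto the closed unit disc. This does not increase its error.

Put $E=L\Delta$. Since $(E+1)(L+1)>M$, linear algebra gives a nonzero polynomial $Q(z,y)$, of degree at most $E$ in $z$ and at most $L$ in $y$, with $Q(\omega^j,y_j)=0$ for all $j$. Normalize it so that its largest coefficient has modulus 1.

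The polynomial $Q(z,P(z))$ has degree at most $2L\Delta<\beta M$. At each accurate point its modulus is at most $(E+1)L^2\epsilon$. By Eq. (A1),
$$|Q(z,P(z))|\le2^{O(\Delta)}\epsilon\qquad\text{for }|z|\le1.\tag{A2}$$

*Step 2: nondegenerate points near the origin.* Fix an integer $C_1\ge\kappa+1+\log_2(4eL^2)$. Put $r=2^{-C_1\tau}$ and $n=\lceil\Delta/\tau\rceil$.

View $Q$ as a polynomial in $y$. Let $q(z)$ be one of its coefficients that contains an entry of modulus 1. By Cauchy's estimate, $\max_{|z|=1}|q(rz)|\ge r^E$. By Eq. (A1), at most $E$ of the points $r\omega^j$ can satisfy
$$|q(r\omega^j)|<\sigma:=\frac{r^E}{(E+1)(eL)^E}.$$
Here $\sigma=2^{-O(\tau\Delta)}$. Since $M-E\ge n+1$, we can select points $\zeta_0,\dots,\zeta_n$ among the $r\omega^j$ with $|q(\zeta_i)|\ge\sigma$.

*Step 3: candidate values.* Let $S(y)=b\prod_l(y-\upsilon_l)$ have degree at most $L$ and a coefficient of modulus at least $\sigma$. Expanding the product shows that $|b|\prod_l\max(1,|\upsilon_l|)\ge2^{-L}\sigma$.

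Suppose that $|y|\le1$ and that every root is at distance at least $\rho\le1$ from $y$. Then $|y-\upsilon_l|\ge\frac\rho2\max(1,|\upsilon_l|)$ for each $l$, and hence $|S(y)|\ge\sigma(\rho/4)^L$.

Apply this to $S=Q(\zeta_i,\cdot)$ at $y=P(\zeta_i)$, with $\rho=r^{n+1}\ge2^{-3C_1\Delta}$. If $C$ is large enough, the bound in Eq. (A2) is smaller than $\sigma(\rho/4)^L$. So some root of $Q(\zeta_i,\cdot)$ lies within $r^{n+1}$ of $P(\zeta_i)$.

*Step 4: the list.* There are at most $L^{n+1}=2^{O(\Delta/\tau)}$ ways to choose one root at each $\zeta_i$. For each choice, interpolate a polynomial $\tilde P$ of degree at most $n$ and output $(\tilde P_0,\tilde P_1)$.

Let $P^{\le n}$ be the truncation of $P$ to degree $n$. On $|z|=r$ it differs from $P$ by at most $r^{n+1}$. For the correct choice of roots, we therefore have $|\tilde P-P^{\le n}|\le2r^{n+1}$ at all $n+1$ nodes.

Apply Eq. (A1) to $(\tilde P-P^{\le n})(rz)$, and use Cauchy's estimate together with $M/n\le L^2\tau$. For $l=0,1$ this gives
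$$|\tilde P_l-P_l|\le2(n+1)(eL^2\tau r)^n\le(4eL^2\tau r)^n\le2^{-\kappa\tau n}\le2^{-\kappa\Delta}.\qquad\square$$

## Appendix B: Finite precision

An estimator or sampler receives the real and imaginary parts of the entries of $g$, truncated towards zero to $b\le T$ bits. Its performance is measured against the exact Haar-random $g$. Truncation commutes with the signed permutations $w_{\mathbf x}$, so the proof of Theorem 3 is unaffected.

We described the reductions with real numbers. Every matrix they could query belongs to a family of $2^{O(k)}\mathrm{poly}(N)$ matrices, each of which is Haar distributed. The real coordinates of such a matrix have density $O(N)$.

Take $b'=b+C_2N$ with a large constant $C_2$. By a union bound, except with probability $2^{-N}$, no coordinate of any of these matrices lies within $2^{-b'}$ of a multiple of $2^{-b}$. Computing the matrices to error below $2^{-b'}$ then reproduces the ideal queries exactly.

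This takes time polynomial in $N$ and $b'$:

- Haar-random matrices are obtained by Gram–Schmidt orthogonalization of Gaussian matrices.
- The matrix $U_0$ requires inverse square roots of matrices with spectrum in $[1,65]$.
- Givens elimination of a Haar-random matrix divides only by norms of subvectors of uniform unit vectors.

All divisors in the two elimination procedures exceed $2^{-N}$, except with probability $2^{-\Omega(N)}$. Each of the polynomially many steps then loses $O(N)$ bits.

In Appendix A, we replace the nodes by rational approximations, solve the linear system exactly, and approximate roots by a standard polynomial-time method. With $O(\tau\Delta)$ bits of accuracy, this changes only the constants. Altogether, the success probabilities change by $o(1)$.

## References

[1] S. Aaronson and A. Arkhipov, Theory Comput. **9**, 143 (2013).

[2] M. J. Bremner, A. Montanaro and D. J. Shepherd, Phys. Rev. Lett. **117**, 080501 (2016).

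[3] A. Bouland, B. Fefferman, C. Nirkhe and U. Vazirani, Nat. Phys. **15**, 159 (2019).

[4] L. Stockmeyer, SIAM J. Comput. **14**, 849 (1985).

[5] M. Oszmaniec, N. Dangniam, M. E. S. Morales and Z. Zimborás, *Fermion Sampling: a robust quantum computational advantage scheme using fermionic linear optics and magic input states*, arXiv:2012.15825.

[6] A. Bouland, B. Fefferman, Z. Landau and Y. Liu, *Noise and the frontier of quantum supremacy*, arXiv:2102.01738.

[7] Y. Kondo, R. Mori and R. Movassagh, *Quantum supremacy and hardness of estimating output probabilities of quantum circuits*, arXiv:2102.01960.

[8] Y. Quek, *Quantum advantage from random geometrically-two-local Hamiltonian dynamics*, arXiv:2510.06321.

[9] N. Mathur and I. Kerenidis, *Logarithmic-depth Fermion Sampling: anticoncentration and average-case hardness*, arXiv:2609.40100.

[10] C. Cao, Y. Tang and J. Eisert, *The magic cost of fermionic randomness*, arXiv:2610.05093.

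[11] A. Bouland, I. Datta, B. Fefferman and F. Hernández, *Exponential improvements to the average-case hardness of BosonSampling*, arXiv:2411.04566.

[12] B. Go, H. Jeong and C. Oh, *Threshold and parity BosonSampling in the linear-mode regime*, arXiv:2608.24008.

[13] A. M. Dalzell, A. W. Harrow, D. E. Koh and R. L. La Placa, Quantum **4**, 264 (2020).

[14] T. Morimae and S. Tamaki, *Additive-error fine-grained quantum supremacy*, arXiv:1912.06336.

[15] D. A. Ivanov, Phys. Rev. A **96**, 012322 (2017).

[16] M. Sudan, J. Complexity **13**, 180 (1997).

[17] V. Guruswami and D. Zuckerman, *Robust Fourier and polynomial curve fitting*, FOCS 2016.

[18] B. Dias and R. König, Quantum **8**, 1350 (2024).

[19] C. Oh, M. Oszmaniec, O. Reardon-Smith and Z. Zimborás, *Classical simulation of free-fermionic dynamics and quantum chemistry with magic input*, arXiv:2604.26813.

[20] J. Heo, O. Reardon-Smith, M. Oszmaniec, Z. Zimborás and C. Oh, *Fast classical simulation algorithms for free-fermion dynamics with magic input*, arXiv:2609.40187.

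[21] S. Aaronson and L. Chen, *Complexity-theoretic foundations of quantum supremacy experiments*, CCC 2017.

[22] E. H. Lieb and J. P. Solovej, Acta Math. **212**, 379 (2014).

[23] J.-Y. Cai, A. Pavan and D. Sivakumar, *On the hardness of permanent*, STACS 1999.

[24] C. Calabro, R. Impagliazzo, V. Kabanets and R. Paturi, J. Comput. Syst. Sci. **74**, 386 (2008).

[25] R. Impagliazzo, R. Paturi and F. Zane, J. Comput. Syst. Sci. **63**, 512 (2001).

[26] S. Toda, SIAM J. Comput. **20**, 865 (1991).

[27] C. Lautemann, Inf. Process. Lett. **17**, 215 (1983).
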